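\documentclass[leqno,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Wa}{W^{(a)}}
\newcommand{\Ma}{M^{(a)}}

\title{\bf The Seneta--Heyde scaling for homogeneous fragmentations:\\
a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou and Madaule showed that the critical additive martingale of a
homogeneous fragmentation, multiplied by $\sqrt t$, converges in probability
to a multiple of the limit of the derivative martingale. We give a short proof
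that uses first moments and the convergence theorem for non-negative
martingales. It rests on an elementary inequality: if a sum of independent
non-negative variables with small means is concentrated, then so is any
termwise smaller sum of independent non-negative variables. No spine
decomposition, $L^p$ bound or uniform integrability estimate is needed. The
argument also gives the accompanying functional limit theorem, and the
A\"id\'ekon--Shi theorem for branching random walks.
\end{abstract}

\tableofcontents

\section{Introduction}

On a logarithmic scale, the fragments of a homogeneous fragmentation move like
the particles of a branching random walk. Both models carry a family of
additive martingales. At the critical parameter the additive martingale $W(t)$
tends to zero, and the Seneta--Heyde problem asks at what rate. The answer is
that $\sqrt t\,W(t)$ converges in probability to a constant times the limit of
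the derivative martingale. This is due to A\"id\'ekon and Shi \cite{AS} for
branching random walks, and to Kyprianou and Madaule \cite{KM} for
fragmentations.

The limit is easy to guess. One removes the fragments that cross a barrier and
computes a conditional expectation given the early history. The work lies in
showing that this expectation is not carried by rare, large values.
A\"id\'ekon and Shi use a second moment computation restricted to good
particles. Kyprianou and Madaule bound an $L^p$ norm through a spine
decomposition. The simplest proof we know of is that of Boutaud and Maillard
\cite{BM}, for branching random walks. They reduce the problem to a truncated
first moment, which they bound using a spine decomposition, limit theorems for
conditioned walks and the potential kernel of the killed walk. Results in
continuous time can also be obtained by applying the theorem of \cite{AS} to
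discrete skeletons \cite{Dad,RSZ}, which leaves the difficulty inside that
theorem. For short proofs in the setting of Gaussian multiplicative chaos, see
Lacoin \cite{Lac}.

Our purpose is to show that these estimates can be dropped. The truncated
derivative martingale is non-negative, so it converges. Given the history up to
a large time, it is therefore a sum of independent terms that is concentrated
about its mean. By Lemma~\ref{comparison} below, this concentration survives
when each fragment is given a bounded weight. Finally, the truncated version of
$\sqrt t\,W(t)$ is such a weighted sum, up to an error of small mean: it
suffices to multiply each term by the probability of avoiding the barrier for a
further time $\delta t$. The only estimate left concerns the tail of a first
passage time of one L\'evy process, and its Laplace transform is explicit.

Several ingredients are borrowed. Truncation by a barrier is standard
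\cite{BK,BR}. The division of the proof into a conditional expectation and a
concentration step follows \cite{KM}, as does the Tauberian argument in
Lemma~\ref{passage}. Conditional Laplace transforms were used for this kind of
problem by Maillard and Zeitouni \cite[Appendix B]{MZ} and in \cite{BM}. Away
from criticality, dominating the contributions of subtrees by a martingale is a
classical route to laws of large numbers; see for example Biggins \cite{Big}.
What we believe to be new is that the concentration follows from the mere
convergence of the truncated derivative martingale, together with the choice of
weight that brings $\sqrt t\,W(t)$ within its scope.

Section~\ref{defs} fixes notation and Section~\ref{results} states the
theorems. Section~\ref{tech} contains the many-to-one formula, the comparison
inequality and the truncation. The theorems are proved in
Section~\ref{proofs}, and Section~\ref{brw} treats branching random walks. The
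Appendix proves two facts about L\'evy processes, of which only the first is
needed for the Seneta--Heyde scaling.

\section{Notations and definitions}\label{defs}

Let $\nu\neq0$ be a measure on
$\mathcal S=\{s_1\ge s_2\ge\dots\ge0:\sum_i s_i\le1\}$ with $\nu(s_2=0)=0$ and
$\int(1-s_1)\,\nu(d\mathbf s)<\infty$. It may be infinite and it may dissipate
mass. Let $\Pi$ be the partition-valued homogeneous fragmentation with
dislocation measure $\nu$ and no erosion, with law $\P$ and natural filtration
$(\G_t)$. A \emph{fragment} is a block of positive asymptotic frequency, and
this frequency is its \emph{mass}. We write $X_i(t)$ for the masses of the
fragments at time $t$, and $X_{i,t}(s)$ for the mass at time $s\le t$ of the
ancestor of fragment $i$. Put
\[
\underline p=\inf\Big\{p>-1:\int\sum_{i\ge2}s_i^{1+p}\,\nu(d\mathbf s)<\infty\Big\},
\qquad
\Phi(q)=\int\Big(1-\sum_{i}s_i^{1+q}\Big)\nu(d\mathbf s),\quad q>\underline p .
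\]
We use two basic properties of the model; see \cite[Chapter 3]{Ber}.

\begin{itemize}
\item \emph{Fragmentation property.} Given $\G_l$, the fragments present at
time $l$ evolve independently. The descendants of fragment $j$ form a copy of
the whole process, with masses multiplied by $X_j(l)$.

\item \emph{Tagged fragment.} Let $\ee^{-\xi_t}$ be the asymptotic frequency of
the block containing $1$. Then $\xi$ is a possibly killed subordinator, with
$\E(\ee^{-q\xi_t};\xi_t<\infty)=\ee^{-t\Phi(q)}$ for $q>\underline p$. By
exchangeability this block is a size-biased pick: for measurable $G\ge0$,
\begin{equation}\label{sizebias}
\E\sum_iX_i(t)\,G\big((X_{i,t}(s))_{s\le t}\big)
=\E\big[G\big((\ee^{-\xi_s})_{s\le t}\big);\,\xi_t<\infty\big].
\end{equation}
\end{itemize}

Our only assumption is that
\begin{equation}\label{crit}
\Phi(\bar p)=(1+\bar p)\Phi'(\bar p)\quad\text{for some }\bar p>\underline p .
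\end{equation}
Set
\[
\theta=1+\bar p,\qquad
\sigma^2=-\Phi''(\bar p)=\int\sum_is_i^{\theta}(\log s_i)^2\,\nu(d\mathbf s),
\qquad c_*=\sqrt{\frac2{\pi\sigma^2}} .
\]
All three are positive and finite. The \emph{position} of fragment $i$ is
$Z_i(t)=-\log X_i(t)-t\Phi'(\bar p)$, and its \emph{ancestral path} is
$Z_{i,t}(s)=-\log X_{i,t}(s)-s\Phi'(\bar p)$, $s\le t$. The critical additive
martingale and the derivative martingale are
\[
W(t)=\ee^{t\Phi(\bar p)}\sum_iX_i(t)^{1+\bar p}=\sum_i\ee^{-\theta Z_i(t)},
\qquad
M'(t)=\sum_iZ_i(t)\,\ee^{-\theta Z_i(t)} .
\]
We write $M'(\infty)$ for the limit of $M'(t)$. See Bertoin and Rouault
\cite{BR} for almost sure convergence and non-triviality. We need only that the
limit exists in probability, and this is recovered in Section~\ref{trunc}.

\section{Main results}\label{results}

The following are Theorems 3.1 and 3.2 of \cite{KM}.

\begin{theorem}\label{main}
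Under \eqref{crit},
\[
\lim_{t\to\infty}\sqrt t\,W(t)=\sqrt{\frac2{\pi\sigma^2}}\;M'(\infty)
\qquad\text{in $\P$-probability.}
\]
\end{theorem}

The second theorem describes the paths that carry the derivative martingale.
Its counterpart for branching random walks is due to Madaule \cite{Mad}. Let
$\mathcal D$ be the space of c\`adl\`ag functions on $[0,1]$ with the Skorokhod
topology, and let $R=(R_u)_{u\le1}$ be a three-dimensional Bessel process
started at $0$.

\begin{theorem}\label{bessel}
Under \eqref{crit}, for every bounded continuous $F:\mathcal D\to[0,\infty)$,
\[
\lim_{t\to\infty}\sum_iZ_i(t)\,\ee^{-\theta Z_i(t)}
F\big((t^{-1/2}Z_{i,t}(ut))_{u\le1}\big)=M'(\infty)\,\Ee F(\sigma R)
\qquad\text{in $\P$-probability.}
\]
\end{theorem}

The further assumption $\underline p>-1$ made in \cite{KM} is not needed. The
constant $\sigma^2$ is printed there as $\Phi''(\bar p)$; since $\Phi$ is
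concave, the variance $-\Phi''(\bar p)$ is meant.

\section{Technical considerations}\label{tech}

\subsection{The many-to-one formula}

Tilt the law of $(\xi_s)_{s\le t}$ by the density
$\ee^{t\Phi(\bar p)-\bar p\xi_t}\mathbf 1_{\{\xi_t<\infty\}}$. This Esscher
transform gives an unkilled subordinator with Laplace exponent
$\Phi(\bar p+\cdot)-\Phi(\bar p)$. Let $Z=(Z_s)_{s\ge0}$, under $\Pp$, be this
subordinator minus the drift $s\Phi'(\bar p)$. Since
$\ee^{-\theta Z_i(t)}=X_i(t)\cdot\ee^{t\Phi(\bar p)}X_i(t)^{\bar p}$, identity
\eqref{sizebias} becomes
\begin{equation}\label{mto}
\E\sum_i\ee^{-\theta Z_i(t)}G(Z_{i,t})=\Ee\,G\big((Z_s)_{s\le t}\big).
\end{equation}
With the fragmentation property, this shows that $W$ is a martingale of mean
one.

The L\'evy process $Z$ has no negative jumps, and $Z_1$ has mean $0$ and
variance $\sigma^2$. For $x>0$ let
\[
\zeta^x=\inf\{s:Z_s\le-x\},\qquad h_t(x)=\Pp(\zeta^x>t),\qquad
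P_tf(x)=\Ee[f(x+Z_t);\,\zeta^x>t].
\]
Then
\begin{equation}\label{semigroup}
P_t1=h_t,\qquad P_th_s=h_{t+s},\qquad P_t\,\mathrm{id}=\mathrm{id}.
\end{equation}
The second identity is the Markov property. The third is optional stopping for
the martingale $x+Z$, which vanishes at $\zeta^x$. Lemma~\ref{passage} provides
a constant $C$ such that, for all $x>0$,
\begin{equation}\label{tail}
\lim_{t\to\infty}\sqrt t\,h_t(x)=c_*x
\qquad\text{and}\qquad \sqrt t\,h_t(x)\le Cx\quad(t\ge1).
\end{equation}

\subsection{A comparison inequality}

Let $g(x)=\ee^{-x}-1+x$. On $[0,\infty)$ this function is increasing, with
$0\le g(x)\le x^2/2$. Also $g(x)\ge g(|x|)$ for all real $x$.

\begin{lemma}\label{comparison}
Let $(U_j,V_j)$ be countably many independent pairs with $0\le U_j\le V_j$. Put
$U=\sum_jU_j$ and $V=\sum_jV_j$, and suppose that $\E V<\infty$. Then for
$\varepsilon>0$,
\[
g(\varepsilon)\,\P\big(|U-\E U|\ge\varepsilon\big)
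\le\exp\Big(\frac12\sum_j(\E V_j)^2\Big)\,\E\big[\ee^{\E V-V}\big]-1 .
\]
\end{lemma}

\begin{proof}
For integrable $Y\ge0$ let $J(Y)=\E Y+\log\E\,\ee^{-Y}$. Let
$b_j=-\log\E\,\ee^{-V_j}$, so that $0\le b_j\le\E V_j$ by Jensen's inequality.
Since $\log y\le y-1$,
\[
J(U_j)\le\E g(U_j)\le\E g(V_j)=J(V_j)+g(b_j)\le J(V_j)+\tfrac12(\E V_j)^2 .
\]
As $J$ is additive over independent summands,
$J(U)\le J(V)+\frac12\sum_j(\E V_j)^2$. Now apply Markov's inequality to
$g(U-\E U)$, whose mean is $\ee^{J(U)}-1$.
\end{proof}

\subsection{The truncated processes}\label{trunc}

Fix $a>0$. Let $A(t)$ be the set of fragments at time $t$ whose ancestral path
stays in $(-a,\infty)$, and put
\[
m_i(t)=(a+Z_i(t))\,\ee^{-\theta Z_i(t)},\qquad
\Wa(t)=\sum_{i\in A(t)}\ee^{-\theta Z_i(t)},\qquad
\Ma(t)=\sum_{i\in A(t)}m_i(t).
\]
Write $i\succeq j$ when $i$ descends from $j$. For $l\le t$, $j\in A(l)$ and
$f\ge0$, the fragmentation property and \eqref{mto} give
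\begin{equation}\label{condmean}
\E\Big[\sum_{i\in A(t),\,i\succeq j}\ee^{-\theta Z_i(t)}f(a+Z_i(t))\,\Big|\,\G_l\Big]
=\ee^{-\theta Z_j(l)}\,P_{t-l}f(a+Z_j(l)).
\end{equation}
Taking $f=1$ shows that $\E\Wa(t)=h_t(a)\to0$. Taking $f=\mathrm{id}$ shows
that $\Ma$ is a non-negative martingale of mean $a$. Hence, in probability,
\begin{equation}\label{limits}
\Wa(t)\to0\qquad\text{and}\qquad\Ma(t)\to\Ma(\infty),
\quad\text{where }\E\Ma(\infty)\le a .
\end{equation}

To remove the barrier, let $\Omega_a$ be the event that
$W(r)\le\ee^{\theta a/2}$ for all rational $r\ge0$. By the maximal inequality,
$\P(\Omega_a)\ge1-\ee^{-\theta a/2}$. On $\Omega_a$ every position is at least
$-a/2$ at rational times, and therefore at all times, since a fragment is no
heavier than its ancestors. Thus
\begin{equation}\label{remove}
W(t)=\Wa(t)\quad\text{and}\quad M'(t)=\Ma(t)-a\Wa(t)\qquad\text{on }\Omega_a .
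\end{equation}
As $a$ is arbitrary, $M'(t)$ converges in probability, and
$M'(\infty)=\Ma(\infty)$ on $\Omega_a$.

\section{Proofs of Theorems \ref{main} and \ref{bessel}}\label{proofs}

Keep $a>0$ fixed. A \emph{weight} is a family $w=(w_t)$, where $w_t$ is a
non-negative measurable functional of paths $z:[0,t]\to(-a,\infty)$, and the
$w_t$ are bounded by a common constant for all large $t$. Put
\[
\Ma(t,w)=\sum_{i\in A(t)}m_i(t)\,w_t(Z_{i,t}).
\]
For $\delta>0$, and for $F$ as in Theorem~\ref{bessel}, we use the weights
\[
w^\delta_t(z)=\frac{\sqrt t\;h_{\delta t}(a+z(t))}{a+z(t)},
\qquad
w^F_t(z)=F\big((t^{-1/2}z(ut))_{u\le1}\big).
\]
The first is at most $C/\sqrt\delta$ for $t\ge1/\delta$, by \eqref{tail}. Both
theorems follow from the next two propositions.

\begin{proposition}\label{mean}
For every $l\ge0$, almost surely as $t\to\infty$,
\begin{itemize}
\item[(i)] $\E[\Ma(t,w^\delta)\mid\G_l]\to c_*(1+\delta)^{-1/2}\Ma(l)$;
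\item[(ii)] $\E[\Ma(t,w^F)\mid\G_l]\to\Ee F(\sigma R)\,\Ma(l)$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{conc}
For every weight $w$ and every $\varepsilon>0$,
\[
\lim_{l\to\infty}\limsup_{t\to\infty}
\P\Big(\big|\Ma(t,w)-\E[\Ma(t,w)\mid\G_l]\big|\ge\varepsilon\Big)=0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\to\infty$ and then $l\to\infty$. Propositions \ref{mean}(i) and
\ref{conc}, together with \eqref{limits}, give
\[
\Ma(t,w^\delta)\to c_*(1+\delta)^{-1/2}\Ma(\infty)\qquad\text{in probability.}
\]
The difference
\[
\sqrt t\,\Wa(t)-\Ma(t,w^\delta)
=\sqrt t\sum_{i\in A(t)}\ee^{-\theta Z_i(t)}\big(1-h_{\delta t}(a+Z_i(t))\big)
\]
is non-negative. By \eqref{condmean} and \eqref{semigroup} its mean is
$\sqrt t\,(h_t(a)-h_{(1+\delta)t}(a))$, which tends to
$c_*a\,(1-(1+\delta)^{-1/2})$. Since $\E\Ma(\infty)\le a$, it follows that
\[
\limsup_{t\to\infty}\E\Big[1\wedge\big|\sqrt t\,\Wa(t)-c_*\Ma(\infty)\big|\Big]
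\le2c_*a\,\big(1-(1+\delta)^{-1/2}\big).
\]
Letting $\delta\to0$ shows that $\sqrt t\,\Wa(t)\to c_*\Ma(\infty)$ in
probability. By \eqref{remove} this is the assertion on $\Omega_a$, and
$\P(\Omega_a)\to1$ as $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bessel}]
In the same way, Propositions \ref{mean}(ii) and \ref{conc} give
$\Ma(t,w^F)\to\Ee F(\sigma R)\,\Ma(\infty)$ in probability. On $\Omega_a$, the
sum in the theorem differs from $\Ma(t,w^F)$ by at most
$a\|F\|_\infty\Wa(t)$, which tends to $0$ in probability. Let $a\to\infty$.
\end{proof}

\subsection{The conditional expectation}

\begin{proof}[Proof of Proposition \ref{mean}]
(i) By \eqref{condmean} and \eqref{semigroup},
\[
\E[\Ma(t,w^\delta)\mid\G_l]
=\sum_{j\in A(l)}\ee^{-\theta Z_j(l)}\,\sqrt t\;h_{(1+\delta)t-l}(a+Z_j(l)).
\]
By \eqref{tail}, the $j$th term tends to $c_*(1+\delta)^{-1/2}m_j(l)$, and it
is at most $Cm_j(l)$ once $t\ge\max(1,l/\delta)$. Since $\Ma(l)<\infty$ almost
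surely, dominated convergence applies.

(ii) Let $\Pp^\uparrow_x$ be the law of the Markov process $S$ obtained as the
Doob transform of $(P_t)$ by the invariant function $\mathrm{id}$:
\begin{equation}\label{doob}
\Ee^\uparrow_x\,G\big((S_s)_{s\le r}\big)
=\frac1x\,\Ee\big[(x+Z_r)\,G\big((x+Z_s)_{s\le r}\big);\,\zeta^x>r\big].
\end{equation}
For a path $z$ on $[0,l]$, let $z*S$ be the path equal to $z(s)$ for $s<l$ and
to $S_{s-l}-a$ for $s\ge l$. The fragmentation property and \eqref{mto} give
\[
\E[\Ma(t,w^F)\mid\G_l]
=\sum_{j\in A(l)}m_j(l)\;
\Ee^\uparrow_{a+z(l)}\big[w_t^F(z*S)\big]\Big|_{z=Z_{j,l}} .
\]
Each expectation on the right is at most $\|F\|_\infty$, and tends to
$\Ee F(\sigma R)$ by Lemma~\ref{invariance}. Dominated convergence applies
again.
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Proposition \ref{conc}]
After dividing $w$ by a constant, we may take $t\ge l$ so large that
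$w_t\le1$. For $j\in A(l)$ put
\[
U_j=\sum_{i\in A(t),\,i\succeq j}m_i(t)\,w_t(Z_{i,t}),
\qquad
V_j=\sum_{i\in A(t),\,i\succeq j}m_i(t).
\]
Given $\G_l$ these pairs are independent, and $0\le U_j\le V_j$. Their sums are
$U=\Ma(t,w)$ and $V=\Ma(t)$. By \eqref{condmean}, $\E[V_j\mid\G_l]=m_j(l)$.
Moreover
\[
\sum_{j\in A(l)}m_j(l)^2\le K\,\Wa(l),\qquad\text{where }
K=\sup_{y>-a}(a+y)^2\ee^{-\theta y}<\infty .
\]
Lemma~\ref{comparison}, applied conditionally on $\G_l$, therefore yields
\[
g(\varepsilon)\,\P\big(|U-\E[U\mid\G_l]|\ge\varepsilon\bigm|\G_l\big)
\le\ee^{K\Wa(l)/2}\Big(1+\ee^{\Ma(l)}\,
\E\big[\ee^{-\Ma(t)}-\ee^{-\Ma(l)}\bigm|\G_l\big]\Big)-1 .
\]
Let $l,t\to\infty$ with $t\ge l$. By \eqref{limits}, $\Wa(l)\to0$ and
$\ee^{\Ma(l)}$ tends to a finite limit, both in probability. By \eqref{limits}
and bounded convergence, the conditional expectation on the right tends to $0$
in $L^1$. So the right-hand side tends to $0$ in probability. The conditional
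probability on the left lies in $[0,1]$, so its mean tends to $0$ as well.
\end{proof}

\section{Branching random walk}\label{brw}

Consider a branching random walk $(V(u))$ started at $0$, with
\begin{equation}\label{boundary}
\E\sum_{|u|=1}\ee^{-V(u)}=1,\quad
\E\sum_{|u|=1}V(u)\ee^{-V(u)}=0,\quad
\sigma^2=\E\sum_{|u|=1}V(u)^2\ee^{-V(u)}\in(0,\infty).
\end{equation}
Let $W_n=\sum_{|u|=n}\ee^{-V(u)}$ and $D_n=\sum_{|u|=n}V(u)\ee^{-V(u)}$. The
latter converges almost surely to a finite limit $D_\infty$ \cite{BK}.

\begin{theorem}
Under \eqref{boundary}, $\sqrt n\,W_n\to\sqrt{2/(\pi\sigma^2)}\,D_\infty$ in
probability.
\end{theorem}

In \cite{AS,BM} this is proved under two further conditions of $L\log L$ type.
They hold exactly when $D_\infty$ is non-trivial \cite{Aid,Chen}, and they play
no part here.

\begin{proof}
Formula \eqref{mto} holds with $\theta=1$ and with $Z$ a centred random walk of
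step variance $\sigma^2$. For $x\ge0$, define $P_n$ and $h_n=P_n1$ by killing
$x+Z$ when it enters $(-\infty,0)$. Let $H$ be the renewal function of the
strict descending ladder heights, normalised so that $H(x)/x\to1$ as
$x\to\infty$. It is positive and non-decreasing on $[0,\infty)$, and
\[
P_nH=H,\qquad\lim_{n\to\infty}\sqrt n\,h_n(x)=c_*H(x),\qquad
\sqrt n\,h_n(x)\le CH(x).
\]
These classical facts are collected in \cite[Section 2.2]{BM}; the estimates go
back to Kozlov \cite{Koz}.

Let $A(n)$ be the set of particles of generation $n$ whose ancestral path stays
in $[-a,\infty)$. Put $m_u(n)=H(a+V(u))\ee^{-V(u)}$, and use the weight
$\sqrt n\,h_{\lceil\delta n\rceil}(a+z(n))/H(a+z(n))$. The proofs of
\eqref{limits} and of Propositions \ref{mean}(i) and \ref{conc} are unchanged,
with $K=\sup_{y\ge-a}H(a+y)^2\ee^{-y}$. As in the proof of Theorem~\ref{main},
we obtain $\sqrt n\,\Wa(n)\to c_*\Ma(\infty)$ in probability.

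For each $\eta>0$ there is a constant $C'$ such that
$|H(a+y)-y|\le\eta H(a+y)+C'$ for all $y\ge-a$. On $\Omega_a$ we thus have
$W_n=\Wa(n)$ and $|\Ma(n)-D_n|\le\eta\Ma(n)+C'\Wa(n)$. Hence
$\Ma(\infty)=D_\infty$ on $\Omega_a$. Let $a\to\infty$.
\end{proof}

\appendix
\section{Appendix: two facts on L\'evy processes}

Throughout, $Z$ is the L\'evy process of \eqref{mto}.

\subsection{The first passage time}

\begin{lemma}\label{passage}
Both assertions of \eqref{tail} hold.
\end{lemma}

\begin{proof}
For $\lambda\ge0$ we have $\Ee\,\ee^{-\lambda Z_t}=\ee^{t\psi(\lambda)}$, where
$\psi(\lambda)=\lambda\Phi'(\bar p)+\Phi(\bar p)-\Phi(\bar p+\lambda)$. This
function is strictly convex and $\psi(\lambda)\sim\sigma^2\lambda^2/2$ as
$\lambda\downarrow0$. It is therefore a bijection of $[0,\infty)$, and its
inverse satisfies $\phi(q)\sim\sqrt{2q}/\sigma$ as $q\downarrow0$. For $q>0$
the martingale $\ee^{-\phi(q)Z_t-qt}$ is bounded up to time $\zeta^x$, and
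$Z_{\zeta^x}=-x$ when $\zeta^x<\infty$. Optional stopping gives
$\Ee\,\ee^{-q\zeta^x}=\ee^{-x\phi(q)}$, whence
\[
\int_0^\infty\ee^{-qt}h_t(x)\,dt=\frac{1-\ee^{-x\phi(q)}}q
\sim\frac{x\sqrt2}{\sigma}\,q^{-1/2}\qquad(q\downarrow0).
\]
By Karamata's Tauberian theorem \cite[XIII.5, Theorem 4]{Fel}, a monotone
function whose Laplace transform is asymptotic to $bq^{-1/2}$ at $0$ is
asymptotic to $b/\sqrt{\pi t}$ at infinity. This proves the first assertion.
For the second,
\[
(1-\ee^{-1})\,h_t(x)\le\Ee\big[1-\ee^{-\zeta^x/t}\big]\le x\,\phi(1/t),
\]
and $\sqrt t\,\phi(1/t)$ is bounded on $[1,\infty)$.
\end{proof}

\subsection{The process conditioned to stay positive}

The next lemma is a version of a familiar invariance principle; compare
\cite[Appendix]{KM}. It is used only for Theorem~\ref{bessel}. We quote two
classical facts, in which $B$ is a standard Brownian motion. First,
$(t^{-1/2}Z_{ut})_u$ converges in law to $\sigma B$ for the Skorokhod topology;
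this follows from the central limit theorem and
\cite[Corollary VII.3.6]{JS}. Second, the transform \eqref{doob} of $B$ is the
three-dimensional Bessel process started at $x$ \cite{RY}.

\begin{lemma}\label{invariance}
Fix $a,x>0$, $l\ge0$ and a c\`adl\`ag path $z$ on $[0,l]$. Under
$\Pp_x^\uparrow$, the path $\Gamma_t=(t^{-1/2}(z*S)(ut))_{u\le1}$ converges in
law in $\mathcal D$ to $\sigma R$ as $t\to\infty$.
\end{lemma}

\begin{proof}
It suffices to test against a bounded $F$ that is $1$-Lipschitz for the
Skorokhod distance, and hence for the uniform distance. Fix $\delta\in(0,1)$.
Let $\mathbf B$ be a Brownian motion in $\mathbb R^3$ and $\mathbf v$ a unit
vector, and put
\[
G_t(y)=\Ee^\uparrow_{y\sqrt t}\,F\big((t^{-1/2}S_{(u-\delta)^+t})_{u\le1}\big),
\qquad
G(y)=\Ee\,F\big((|y\mathbf v+\sigma\mathbf B_{(u-\delta)^+}|)_{u\le1}\big).
\]
The function $G$ is $1$-Lipschitz on $[0,\infty)$.

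\emph{After time $\delta t$.} Let $y_t\to y>0$ and $Y_u=y_t+t^{-1/2}Z_{ut}$. By
\eqref{doob},
\[
G_t(y_t)=y_t^{-1}\,\Ee\big[Y_{1-\delta}\,F\big((Y_{(u-\delta)^+})_{u\le1}\big);\;
Y>0\text{ on }[0,1-\delta]\big].
\]
As a functional of $Y$, the integrand is continuous at every continuous path
whose minimum on $[0,1-\delta]$ is not $0$, and so almost surely at
$y+\sigma B$. It is uniformly integrable, because $Y_{1-\delta}$ is bounded in
$L^2$. The two facts quoted above now give $G_t(y_t)\to G(y)$. Thus $G_t\to G$
uniformly on compact subsets of $(0,\infty)$.

\emph{Before time $\delta t$.} Let $r=\delta t-l$, with $t$ so large that
$r\ge1$. By \eqref{doob} and \eqref{tail},
$\Ee_x^\uparrow[1/S_r]=h_r(x)/x\le C/\sqrt r$. By \eqref{doob}, Doob's $L^2$
inequality and \eqref{tail},
\[
\Ee_x^\uparrow\Big[\sup_{s\le r}S_s\Big]
\le\frac1x\,\Ee\Big[\sup_{s\le r}(x+Z_{s\wedge\zeta^x})^2\Big]
\le\frac4x\Big(x^2+\sigma^2\int_0^rh_s(x)\,ds\Big)\le C_x\sqrt r ,
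\]
where $C_x$ does not depend on $r$. So $\eta_t=S_r/\sqrt t$ has mean at most
$C_x\sqrt\delta$, and is tight in $(0,\infty)$ as $t\to\infty$.

\emph{Conclusion.} The uniform distance between $\Gamma_t$ and
$(t^{-1/2}S_{r+(u-\delta)^+t})_{u\le1}$ is at most
$t^{-1/2}(a+\|z\|_\infty+\sup_{s\le r}S_s)$. By the Markov property at time
$r$,
\[
\big|\Ee^\uparrow_xF(\Gamma_t)-\Ee^\uparrow_xG_t(\eta_t)\big|
\le C_x\sqrt\delta+o(1).
\]
Tightness lets us replace $G_t$ by $G$ at a cost $o(1)$, and
$|G(\eta_t)-G(0)|\le\eta_t$. Therefore
\[
\limsup_{t\to\infty}\big|\Ee^\uparrow_xF(\Gamma_t)-G(0)\big|\le2C_x\sqrt\delta .
\]
Finally $G(0)\to\Ee F(\sigma R)$ as $\delta\to0$, because $R$ has continuous
paths.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aid} E.~A\"id\'ekon. Convergence in law of the minimum of a branching
random walk. \emph{Ann. Probab.} 41 (2013), 1362--1426.

\bibitem{AS} E.~A\"id\'ekon and Z.~Shi. The Seneta--Heyde scaling for the
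branching random walk. \emph{Ann. Probab.} 42 (2014), 959--993.

\bibitem{Ber} J.~Bertoin. \emph{Random Fragmentation and Coagulation
Processes}. Cambridge University Press, 2006.

\bibitem{BR} J.~Bertoin and A.~Rouault. Discretization methods for homogeneous
fragmentations. \emph{J. London Math. Soc.} 72 (2005), 91--109.

\bibitem{Big} J.~D.~Biggins. The central limit theorem for the supercritical
branching random walk, and related results. \emph{Stochastic Process. Appl.}
34 (1990), 255--274.

\bibitem{BK} J.~D.~Biggins and A.~E.~Kyprianou. Measure change in multitype
branching. \emph{Adv. in Appl. Probab.} 36 (2004), 544--581.

\bibitem{BM} P.~Boutaud and P.~Maillard. A revisited proof of the Seneta--Heyde
norming for branching random walks under optimal assumptions.
\emph{Electron. J. Probab.} 24 (2019), no.~99.

\bibitem{Chen} X.~Chen. A necessary and sufficient condition for the nontrivial
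limit of the derivative martingale in a branching random walk.
\emph{Adv. in Appl. Probab.} 47 (2015), 741--760.

\bibitem{Dad} B.~Dadoun. Asymptotics of self-similar growth-fragmentation
processes. \emph{Electron. J. Probab.} 22 (2017).

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic
Processes}, 2nd ed. Springer, 2003.

\bibitem{Koz} M.~V.~Kozlov. On the asymptotic behavior of the probability of
non-extinction for critical branching processes in a random environment.
\emph{Theory Probab. Appl.} 21 (1976), 791--804.

\bibitem{KM} A.~E.~Kyprianou and T.~Madaule. The Seneta--Heyde scaling for
homogeneous fragmentations. arXiv:1507.01559, 2015.

\bibitem{Lac} H.~Lacoin. Critical Gaussian multiplicative chaos revisited.
arXiv:2209.06683, 2022.

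\bibitem{Mad} T.~Madaule. First order transition for the branching random walk
at the critical parameter. \emph{Stochastic Process. Appl.} 126 (2016),
470--502.

\bibitem{MZ} P.~Maillard and O.~Zeitouni. Slowdown in branching Brownian motion
with inhomogeneous variance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
52 (2016), 1144--1160.

\bibitem{RSZ} Y.-X.~Ren, R.~Song and R.~Zhang. Moments of additive martingales
of branching L\'evy processes and applications. arXiv:2509.09188, 2025.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian
Motion}, 3rd ed. Springer, 1999.

\end{thebibliography}
\end{document}
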